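\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\abs}{\mathfrak{a}}
\newcommand{\alu}{\mathfrak{a}_{\preccurlyeq LU}}
\newcommand{\Ex}{\mathsf{Extra}_{LU}}
\newcommand{\Exp}{\mathsf{Extra}^{+}_{LU}}
\newcommand{\NZP}{\mathsf{NZP}}
\newcommand{\ZP}{\mathsf{ZP}}
\newcommand{\BP}{\textsf{BP-SAT}}
\newcommand{\Post}{\operatorname{Post}}
\newcommand{\Act}{\operatorname{Act}}
\newcommand{\Pat}{\operatorname{Pat}}
\newcommand{\sm}{\operatorname{sm}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Rp}{\mathbb{R}_{\ge0}}

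\title{Loose clocks determine the cost of detecting Zeno behaviours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herbreteau and Srivathsan proved that it is NP-complete to decide whether a
timed automaton has a non-Zeno run, or a Zeno run, when its zone graph under the
LU-extrapolation is part of the input. We determine exactly when this hardness
occurs. For every choice of permitted guards, and for both LU-extrapolations and
the non-convex LU-abstraction, an explicit criterion tells whether each problem
is in P or NP-complete. For Zeno runs the convex and non-convex criteria differ.
The hardness is due to clocks that we call loose. With $k$ loose clocks, both
problems are solved in time linear in the graph, up to a factor $2^k$ and a
polynomial in the number of clocks. The Zenoness problem is equivalent to
satisfiability of nondeterministic branching programs with $k$ variables, and
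the non-Zenoness problem is at least as hard. We also prove, with no complexity
assumption, that constructions based on Streett automata need a blow-up of $2^k$
for Zeno runs and of $\Omega(2^k/\sqrt{k})$ for non-Zeno runs.
\end{abstract}

\maketitle

\section*{Introduction}

A timed automaton~\cite{AD94} may perform infinitely many transitions in a
bounded amount of time. Such a run is called \emph{Zeno}. A counterexample to a
liveness property is meaningful only if it is non-Zeno, and the presence of a
Zeno run often reveals a fault in the model. So one wants to search for runs of
both kinds. Verification tools work on an \emph{abstract zone graph} of the
automaton, and the question is what these searches cost once the graph is built.

Herbreteau and Srivathsan~\cite{HS13} showed that the cost depends on the
abstraction. Both searches are polynomial for the extrapolation by maximal
constants. Both are NP-complete for the extrapolations $\Ex$ and $\Exp$
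of~\cite{BBLP06}, which treat lower and upper bounds separately. They also gave
sufficient conditions for polynomial time, proposed to meet them by weakening
the bounds, and left non-convex abstractions for future work.

We sharpen their theorem to a complete classification. It covers $\Ex$, $\Exp$
and the non-convex abstraction $\alu$, which is the coarsest sound abstraction
based on LU-bounds~\cite{HSW16}. For each problem we single out the \emph{loose}
clocks. Roughly, a clock is loose for non-Zenoness if it is tested for zero and
has no lower bound, and loose for Zenoness if it must reach $1$ and has no upper
bound. Let $k$ be the largest number of clocks that are loose at one state.

Our first result is a dichotomy (Theorem~\ref{thm:dich}). Under any restriction
on the comparisons that clocks may use, a problem is NP-complete if the
restriction permits loose clocks, and polynomial otherwise. The boundary case is
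a clock whose upper bound is $0$. Such clocks are harmless for the
extrapolations, but they can make the Zenoness problem NP-complete for $\alu$.
This case also repairs a gap in~\cite{HS13}.

We then measure the cost of loose clocks. Both problems can be solved on the
given graph, without weakening any bound, at an exponential cost of only $2^k$
(Theorem~\ref{thm:alg}). This holds for state-dependent bounds too. The base $2$
can be lowered for Zenoness if and only if it can be lowered for satisfiability
of nondeterministic branching programs, and lowering it for non-Zenoness is at
least as hard (Theorem~\ref{thm:bp}). Finally, the zone-based methods
of~\cite{HSW12,HS13}, like ours, build an automaton on infinite words over the
zone graph. For such methods the factor $2^k$ is necessary, exactly or up to a
factor $O(\sqrt{k})$ (Theorem~\ref{thm:lower}).

\subsection*{Related work}

The closest work is~\cite{HS13}; see also the thesis~\cite{Sri12}. Its
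nondeterministic algorithms guess sets of clocks, which gives deterministic
algorithms exponential in the number of all tested clocks. Its reductions from
3SAT use two clocks per variable, and they apply to $\alu$ as they stand. Our
algorithms build on the guessing zone graph of Herbreteau, Srivathsan and
Walukiewicz~\cite{HSW12} and the slow zone graph of~\cite{HS13}. The idea of
counting guesses through the order of the clocks comes from these two papers, as
do the arguments of Section~\ref{sec:seq}.

State-dependent bounds were introduced in~\cite{BBFL03}, and our active clocks
are a variant of those of~\cite{DY96}. Infinite paths in abstract zone graphs
are studied in~\cite{Tri09,Li09}. Our input is the graph without subsumption.
With subsumption, liveness is already hard for other reasons~\cite{HSTW20}.
See~\cite{BGHSS22} for a survey.

Satisfiability of branching programs was proposed as a source of fine-grained
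hardness in~\cite{AHVW16}. The Exponential Time Hypothesis has recently been
reported false~\cite{OAI26}, and we use neither it nor its strong form. One of
our reductions removes negations by Berkowitz's method for slice
functions~\cite{Ber82}. The lower bounds use two known tools: unions of
accepting loops, as in~\cite{Lod99}, and positional strategies in Rabin games,
as in~\cite{CZ09}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} gives the definitions and states the four theorems.
Section~\ref{sec:nzhard} proves hardness of non-Zenoness, and
Section~\ref{sec:nzalg} gives the algorithm for it. Section~\ref{sec:zeno} does
both for Zenoness and completes the proofs of the first three theorems.
Section~\ref{sec:lower} proves the unconditional lower bounds.
Section~\ref{sec:disc} returns to the weakened bounds of~\cite{HS13}, and
Section~\ref{sec:concl} says what remains open.

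\section{Zone graphs and the two problems}\label{sec:prelim}

\subsection{Timed automata}

A \emph{timed automaton} $\A=(Q,q_0,X,T)$ has finite sets $Q$ of states, $X$ of
clocks and $T$ of transitions, and an initial state $q_0$. In a transition
$t=(q,g,R,q')$, the set $R\subseteq X$ is \emph{reset}, and the \emph{guard} $g$
is a conjunction of constraints $x\#c$ with $x\in X$, $c\in\mathbb N$ and
$\#\in\{<,\le,=,\ge,>\}$. We say that $t$
\begin{itemize}
\item \emph{bounds} $x$ if $g$ has a conjunct $x<c$, $x\le c$ or $x=c$;
\item \emph{zero-checks} $x$ if $g$ has a conjunct $x\le0$ or $x=0$;
\item \emph{lifts} $x$ if $g$ has a conjunct $x>c$, $x\ge c$ or $x=c$ with $c\ge1$.
\end{itemize}

For a valuation $v\in\Rp^X$, let $v+\delta$ add $\delta$ to all clocks, and let
$[R]v$ set the clocks of $R$ to $0$. A \emph{run} is a sequence
\[
(q_0,v_0)\xrightarrow{\delta_0,t_0}(q_1,v_1)\xrightarrow{\delta_1,t_1}\cdots
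\]
with $v_0=\mathbf 0$, $\delta_i\ge0$ and $t_i=(q_i,g_i,R_i,q_{i+1})$, such that
$u_i=v_i+\delta_i$ satisfies $g_i$ and $v_{i+1}=[R_i]u_i$. We keep this notation
throughout. The run \emph{follows} the sequence $\sigma=t_0t_1\cdots$, and
$\sigma$ is \emph{feasible} if some run follows it. An infinite run is
\emph{Zeno} if $\sum_i\delta_i<\infty$, and \emph{non-Zeno} otherwise.

\subsection{Bounds and abstractions}

\emph{Bounds} for $\A$ are maps $L_q,U_q\colon X\to\mathbb N\cup\{-\infty\}$,
for $q\in Q$, such that for every transition $(q,g,R,q')$:
\begin{itemize}
\item $L_q(x)\ge c$ for every conjunct $x>c$, $x\ge c$ or $x=c$ of $g$;
\item $U_q(x)\ge c$ for every conjunct $x<c$, $x\le c$ or $x=c$ of $g$;
\item $L_q(x)\ge L_{q'}(x)$ and $U_q(x)\ge U_{q'}(x)$ for every $x\notin R$.
\end{itemize}
The state-independent bounds of~\cite{HS13} are a special case. Write
$v\preccurlyeq_q v'$ if, for every clock $x$,
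\[
v'(x)<v(x)\ \Rightarrow\ v'(x)>L_q(x)
\qquad\text{and}\qquad
v'(x)>v(x)\ \Rightarrow\ v(x)>U_q(x).
\]
This is the LU-preorder of~\cite{BBLP06}. The abstraction $\alu$ at state $q$
maps a set $W$ to $\dn_qW=\{v : v\preccurlyeq_q v'\text{ for some }v'\in W\}$.

A \emph{zone} is a set of valuations given by constraints
$x_i-x_j\prec_{ij}c_{ij}$, where $c_{ij}\in\mathbb Z\cup\{\infty\}$,
${\prec_{ij}}\in\{<,\le\}$, and $x_0$ stands for $0$. We take the tightest such
constraints, so zones are canonical difference bound matrices. Put
$L_q(x_0)=U_q(x_0)=0$. At state $q$, the extrapolations change the entries
$(i,j)$ with $i\ne j$ as follows.
\begin{itemize}
\item $\Ex$ erases the entry if $c_{ij}>L_q(x_i)$. Otherwise, if
$-c_{ij}>U_q(x_j)$, it replaces the entry by $x_i-x_j<-U_q(x_j)$.
\item $\Exp$ erases the entry if $c_{ij}>L_q(x_i)$, or $-c_{0i}>L_q(x_i)$, or
$i\ne0$ and $-c_{0j}>U_q(x_j)$. If $i=0$ and $-c_{0j}>U_q(x_j)$, it replaces the
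entry by $x_j>U_q(x_j)$.
\end{itemize}
Valuations always remain nonnegative. By~\cite{BBLP06}, every nonempty zone
satisfies
\begin{equation}\label{eq:incl}
Z\subseteq\Ex(Z)\subseteq\Exp(Z)\subseteq\dn_qZ .
\end{equation}

From now on $\abs$ is one of $\Ex$, $\Exp$ and $\alu$, and $\abs_q$ is its
instance at $q$. Let $Z_0=\{\mathbf0+\delta:\delta\ge0\}$. For $t=(q,g,R,q')$
let $\Post_t(W)=\{[R]v+\delta: v\in W,\ v\models g,\ \delta\ge0\}$. The
\emph{abstract zone graph} $G$ consists of the nodes reachable from
$n_0=(q_0,\abs_{q_0}(Z_0))$ by the edges
\[
(q,W)\xrightarrow{t}(q',\abs_{q'}(\Post_t(W))),\qquad \Post_t(W)\ne\emptyset .
\]
Each node $n=(q,W)$ is given by a zone $Z_n$. For the extrapolations $Z_n=W$.
For $\alu$, $Z_n$ is any zone with $\dn_qZ_n=W$. We write $N$ for the number of
nodes, and $|G|$ for the size of this description.

The \emph{non-Zenoness problem} $\NZP^\abs$ takes as input $\A$, its bounds and
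$G$, and asks whether $\A$ has a non-Zeno run. The \emph{Zenoness problem}
$\ZP^\abs$ has the same input and asks whether $\A$ has a Zeno run.

For a finite sequence $\sigma$ of consecutive transitions starting in $q_0$, let
$E_\sigma$ be the \emph{exact zone}, obtained from $Z_0$ by applying $\Post$
along $\sigma$. It consists of the valuations reached by following $\sigma$ and
then waiting. The next lemma is standard.

\begin{lemma}\label{lem:graph}
A finite or infinite sequence is feasible iff it labels a path of $G$ from
$n_0$. If a finite sequence $\sigma$ leads to $n=(q,W)$, then
$E_\sigma\subseteq W\subseteq\dn_qE_\sigma$, and hence
$\dn_qZ_n=\dn_qE_\sigma$.
\end{lemma}

\begin{proof}
Let $t=(q,g,R,q')$, $v\preccurlyeq_qv'$ and $v\models g$. The conditions on
bounds give $v'\models g$ and $[R]v+\delta\preccurlyeq_{q'}[R]v'+\delta$. So
$\Post_t(\dn_qE)\subseteq\dn_{q'}\Post_t(E)$ for every set $E$.
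With~\eqref{eq:incl}, induction on $\sigma$ gives all the claims for finite
sequences. If every prefix of an infinite sequence is feasible, K\"onig's lemma
gives an infinite path with this label in the region graph. Every such path is
followed by a run~\cite{AD94}.
\end{proof}

\subsection{Zeno and non-Zeno sequences}\label{sec:seq}

Let $\sigma=t_0t_1\cdots$ be an infinite feasible sequence, and let $I$ be the
set of clocks that it resets infinitely often. A position $i$ is \emph{clear}
if, whenever some $t_j$ with $j\ge i$ zero-checks a clock, that clock is reset
by one of $t_i,\dots,t_{j-1}$.

\begin{lemma}\label{lem:nz}
A non-Zeno run follows $\sigma$ iff $\sigma$ has infinitely many clear positions
and every clock that is bounded infinitely often belongs to $I$.
\end{lemma}

\begin{proof}
The conditions are necessary: $i$ is clear whenever $\delta_i>0$, and in a
non-Zeno run the clocks outside $I$ tend to infinity.

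Assume the conditions, and take a run that follows $\sigma$. We may suppose it
is Zeno. Choose $m$ such that, for $i\ge m$, the transition $t_i$ neither resets
nor bounds a clock outside $I$, and $u_i(x)<1/2$ for all $x\in I$. Choose clear
positions $m\le i_1<i_2<\cdots$ such that every clock of $I$ is reset by one of
$t_{i_j},\dots,t_{i_{j+1}-1}$, for every $j$. Add $1/2$ to each $\delta_{i_j}$.

We check the guard of $t_l$ for $l\ge m$. Clocks outside $I$ have only grown,
and they are not bounded. The value of $x\in I$ has grown by $1/2$ for each
$i_j\le l$ that comes after the last reset of $x$ before $t_l$. There is at most
one such $i_j$. If there is one, $t_l$ does not zero-check $x$, because $i_j$ is
clear. The conjuncts on $x$ held for a value below $1/2$, so they are among
$x\ge0$, $x>0$, and $x<c$ or $x\le c$ with $c\ge1$. They hold for the new value,
which lies in $[1/2,1)$. So we have a non-Zeno run.
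\end{proof}

\begin{lemma}\label{lem:z}
A Zeno run follows $\sigma$ iff no clock of $I$ is lifted infinitely often. In
that case, if no guard of $\A$ has a conjunct of the form $y>0$, the run can be
chosen with $\delta_i=0$ for all large $i$.
\end{lemma}

\begin{proof}
At least one time unit passes between a reset of a clock and a later lift of it.
So the condition is necessary.

Assume the condition, and take a run that follows $\sigma$. The clocks outside
$I$ are eventually nondecreasing. So we can choose $m$ such that, for $i\ge m$,
the transition $t_i$ lifts no clock of $I$ and resets no other clock, and every
conjunct of $\A$ on a clock outside $I$ has the same truth value at $u_i$ and at
$u_m$. For $i>m$, replace $\delta_i$ by $\min(\delta_i,2^{-i})$.

We check the guard of $t_i$ for $i>m$. The new value of $x\notin I$ lies between
$u_m(x)$ and $u_i(x)$. Both satisfy the conjuncts on $x$, so the new value does
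too. The new value of $x\in I$ is at most the old one, and is zero iff the old
one is. This suffices, since $x$ is not lifted. If there is no conjunct $y>0$,
the same check works with $\delta_i$ replaced by $0$.
\end{proof}

\subsection{Loose clocks and the main results}

We say that a transition \emph{tests} $x$ if it zero-checks $x$ (for $\NZP$) or
lifts $x$ (for $\ZP$). A clock $x$ is \emph{active} at $q$ if some path of $\A$
from $q$ ends with a transition that tests $x$, and no earlier transition of the
path resets $x$. Let $\Act(q)$ be the set of these clocks. For every transition
$(q,g,R,q')$ we have
\begin{equation}\label{eq:act}
\Act(q')\subseteq\Act(q)\cup R .
\end{equation}
An active clock has $U_q(x)\ge0$ for $\NZP$, and $L_q(x)\ge1$ for $\ZP$.

\begin{definition}[Loose clocks]\label{def:loose}
A clock $x\in\Act(q)$ is \emph{loose} at $q$ if it satisfies the condition in
the third column below, and \emph{tight} otherwise. We write $k$ for the maximum
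over $q$ of the number of clocks loose at $q$. The last column defines the
\emph{small} clock values, which the algorithms will use.
\begin{center}
\begin{tabular}{llll}
problem & abstraction & loose if & small values\\ \hline
$\NZP$ & any & $L_q(x)=-\infty$ & $\{0\}$\\
$\ZP$ & $\Ex$, $\Exp$ & $U_q(x)=-\infty$ & $[0,1)$\\
$\ZP$ & $\alu$, when $\A$ has no conjunct $y>0$ & $U_q(x)=-\infty$ & $\{0\}$\\
$\ZP$ & $\alu$, when $\A$ has a conjunct $y>0$ & $U_q(x)\le0$ & $[0,1)$
\end{tabular}
\end{center}
\end{definition}

A \emph{type} $\tau$ is a finite set of comparisons $\#c$, such as
$\{{\le}0,{\ge}5\}$. Let $L_\tau$ be its largest constant in a comparison $>$,
$\ge$ or $=$, and $U_\tau$ its largest constant in a comparison $<$, $\le$ or
$=$, with $\max\emptyset=-\infty$. Let $\Gamma$ be a set of types. In a
\emph{$\Gamma$-automaton} each clock is assigned a type $\tau\in\Gamma$, uses
only comparisons from $\tau$, and has bounds $L_\tau,U_\tau$ at every state. A
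clock need not use all its comparisons. One can always make it do so on an
unreachable transition, so our hardness results also hold when the bounds are
read off the guards.

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $\Gamma$ be any set of types. On $\Gamma$-automata, the two problems are
NP-complete in the following cases, and are in P in all other cases.
\begin{enumerate}
\item $\NZP^\abs$, for any $\abs$: some $\tau\in\Gamma$ contains ${\le}0$ and
has $L_\tau=-\infty$.
\item $\ZP^\abs$, for any $\abs$: some $\tau\in\Gamma$ has $L_\tau\ge1$ and
$U_\tau=-\infty$.
\item $\ZP^\abs$, for $\abs=\alu$: some $\tau\in\Gamma$ has $L_\tau\ge1$ and
$U_\tau=0$, and some $\tau'\in\Gamma$ contains ${>}0$.
\end{enumerate}
\end{theorem}

A \emph{Streett automaton} is a nondeterministic finite automaton, possibly with
silent moves, together with any number of pairs $(E_j,F_j)$ of sets of moves. A
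computation on an infinite word is accepting if, for each $j$, it takes $F_j$
infinitely often or $E_j$ finitely often. In a \emph{generalised B\"uchi
automaton} every $E_j$ is the set of all moves. The \emph{non-Zeno language} of
$\A$ is the set of words in $T^\omega$ that are followed by a non-Zeno run. The
\emph{Zeno language} is defined in the same way.

\begin{theorem}[Upper bound]\label{thm:alg}
For arbitrary bounds, $\NZP^\abs$ and $\ZP^\abs$ are in NP and can be solved in
time $2^k\,|X|^{O(1)}\,(|\A|+|G|)$. The non-Zeno and the Zeno language are each
recognised by a Streett automaton with at most $2^k(|X|-k+1)N$ states.
\end{theorem}

A \emph{branching program} over $p_1,\dots,p_k$ is a directed acyclic multigraph
with a source and a different sink. Each edge is unlabelled or is labelled by a
literal $p_i$ or $\neg p_i$. The program \emph{accepts} $S\subseteq\{1,\dots,k\}$
if, on some path from source to sink, all literals hold under the assignment that
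makes $p_i$ true iff $i\in S$. The problem $\BP$ asks whether some $S$ is
accepted. It is NP-complete, since a CNF formula is a series of bundles of
parallel edges. We know of no algorithm for it with running time
$c^k\cdot\mathrm{poly}$ and $c<2$, where $\mathrm{poly}$ is a polynomial in the
input size.

\begin{theorem}[The base of the exponential]\label{thm:bp}
In each NP-complete case of Theorem~\ref{thm:dich}, $\BP$ with $k$ variables
reduces in polynomial time to instances with at most $k+1$ clocks. Conversely,
for arbitrary bounds, $\ZP^\abs$ with parameter $k$ reduces in polynomial time to
$\BP$ with $k$ variables. Hence, for every $c>1$, $\ZP^\abs$ is solvable in time
$c^k\cdot\mathrm{poly}$ iff $\BP$ is, and $\NZP^\abs$ is solvable in this time
only if $\BP$ is.
\end{theorem}

\begin{theorem}[Unconditional lower bounds]\label{thm:lower}
For every $k\ge2$ there are automata $\A^Z_k$ and $\A^{NZ}_k$ with $k$ clocks,
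whose abstract zone graphs have a single node for each $\abs$, such that:
\begin{enumerate}
\item the smallest Streett automaton for the Zeno language of $\A^Z_k$ has
exactly $2^k$ states;
\item the smallest generalised B\"uchi automaton for the non-Zeno language of
$\A^{NZ}_k$ has exactly $2^k$ states;
\item every Streett automaton for the latter language has at least
$\binom{k}{\lfloor k/2\rfloor}$ states.
\end{enumerate}
\end{theorem}

\section{Loose clocks make non-Zenoness hard}\label{sec:nzhard}

Let $\tau$ contain ${\le}0$ and have $L_\tau=-\infty$. Given a branching program
$B$ over $p_1,\dots,p_k$, we build an automaton $\A^{NZ}_B$ with clocks
$x_1,\dots,x_k$ of type $\tau$. An assignment is stored as the set of clocks that
are zero. A guard can verify that $x_i$ is zero, but not that it is positive.
However, if at most $w$ clocks are zero, then finding $w$ other clocks at zero
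shows that $x_i$ is positive.

\subsection*{The automaton}

Call a transition \emph{idle} if it has no guard and no reset. For $1\le i\le k$
and $0\le w\le k$, the gadget $H(i,w)$ has states $(j,h)$ with $0\le j\le k$ and
$0\le h\le w$. It has idle transitions $(j-1,h)\to(j,h)$, and transitions
$(j-1,h)\to(j,h+1)$ with guard $x_j\le0$ for $j\ne i$. A path from its entry
$(0,0)$ to its exit $(k,w)$ zero-checks $w$ distinct clocks other than $x_i$, and
any $w$ such clocks can be chosen.

For each $w\in\{0,\dots,k\}$, the automaton $\A^{NZ}_B$ has a branch that leaves
$q_0$ and returns to $q_0$ by idle transitions. In between there are two phases.
\begin{itemize}
\item The \emph{reset phase} has $w$ steps. Each step resets any one clock.
\item The \emph{test phase} is a copy of $B$, from source to sink. An edge $p_i$
becomes a transition with guard $x_i\le0$. An edge $\neg p_i$ becomes a copy of
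$H(i,w)$. An unlabelled edge becomes an idle transition.
\end{itemize}

\begin{proposition}\label{prop:nzhard}
The automaton $\A^{NZ}_B$ has a non-Zeno run iff $B$ accepts some set. For each
$\abs$, its abstract zone graph is isomorphic to its reachable part, and every
node has the zone $\Rp^X$.
\end{proposition}

\begin{proof}
Suppose $B$ accepts $S$, and take the branch $w=|S|$. Wait one time unit in
$q_0$. Then, with no further delay, reset the clocks $x_i$ with $i\in S$ and
follow an accepting path of $B$. In each gadget, zero-check exactly these clocks.
Repeating this gives a non-Zeno run.

Conversely, a non-Zeno run has a clear position. It returns to $q_0$ infinitely
often, since all cycles pass through $q_0$. Consider the first test phase that
begins at or after the clear position. Let $w$ be its branch, and let $S$ index
the clocks reset in the reset phase just before it, so $|S|\le w$. No other clock
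is reset between the clear position and the end of the test phase. So every clock
zero-checked in this phase has its index in $S$. Crossing an edge $p_i$ thus shows
$i\in S$. Crossing $H(i,w)$ exhibits $w$ elements of $S$ other than $i$, and so
shows $i\notin S$. Hence $B$ accepts $S$.

As $L_\tau=-\infty$, $\Ex$ erases all entries $(i,j)$ with $i\ne0$. It therefore
maps any zone containing $\mathbf0$ to $\Rp^X$. By~\eqref{eq:incl}, so do the
other two abstractions. The zones $Z_0$ and $\Post_t(\Rp^X)$ all contain
$\mathbf0$, which proves the last claim.
\end{proof}

\section{Detecting non-Zeno runs}\label{sec:nzalg}

\subsection{Patterns}

This subsection applies to both problems. For a valuation $v$, let $\sm(v)$ be
the set of clocks whose value is small in the sense of
Definition~\ref{def:loose}. Our algorithms guess this set, restricted to the
active clocks. We show that on the tight clocks there are few possibilities.

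\begin{definition}[Patterns]
Let $n=(q,W)$ be a node, and let $K$ be the set of clocks tight at $q$. For
$y\in K$ put
\[
\cl_n(y)=\{x\in K:\text{ for all }u\in Z_n,\ y\in\sm(u)\Rightarrow x\in\sm(u)\},
\]
and let $\C(n)=\{\emptyset\}\cup\{\cl_n(y):y\in K\}$. A \emph{pattern} of $n$ is
the union of a member of $\C(n)$ and a set of clocks loose at $q$. We write
$\Pat(n)$ for the set of patterns.
\end{definition}

The family $\C(n)$ is computed by $|K|^2$ emptiness tests on zones. The function
$j\mapsto2^j(|X|-j+1)$ is nondecreasing on $\{0,\dots,|X|\}$, so
\begin{equation}\label{eq:count}
|\Pat(n)|\le2^k(|X|-k+1).
\end{equation}

\begin{lemma}\label{lem:pat}
If $\sigma$ leads to $n=(q,W)$ and $v\in E_\sigma$, then
$\sm(v)\cap\Act(q)\in\Pat(n)$.
\end{lemma}

\begin{proof}
Let $Y=\sm(v)\cap K$. We assume $Y\ne\emptyset$ and show that $Y=\cl_n(y)$ for
some $y$. Say that $x$ is \emph{younger} than $y$ if the last reset of $x$ in
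$\sigma$ is not earlier than that of $y$, counting all clocks as reset before
$\sigma$ starts. This is a total preorder. If $x$ is younger than $y$, then
$x\le y$ holds throughout $E_\sigma$.

\emph{Rows 1, 3 and 4 of the table.} In rows 1 and 3, tight clocks have both
bounds at least $0$. In row 4 they have both bounds at least $1$. Let
$u\preccurlyeq_qu'$ and $x\in K$. If $u(x)\ne u'(x)$, the lesser of the two
values exceeds one of the bounds of $x$, so neither value is small. Thus
$\sm(u)\cap K=\sm(u')\cap K$. Since $\dn_qZ_n=\dn_qE_\sigma$, we get
\[
\{\sm(u)\cap K:u\in Z_n\}=\{\sm(u)\cap K:u\in E_\sigma\}.
\]
The members of the right-hand family are closed under taking younger clocks of
$K$, so they form a chain under inclusion. Choose $y\in Y$ that belongs to no
smaller member. Every member that contains $y$ then contains $Y$, and $Y$ is
itself a member. So $\cl_n(y)=Y$.

\emph{Row 2.} Here $Z_n=W$, and tight clocks have both bounds at least $0$. We
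prove the following claim by induction on $\sigma$.
\begin{quote}
Let $x\ne y$ have both bounds at least $0$ at $q$, with $x$ younger than $y$.
If some $v\in E_\sigma$ has $v(x)<1$ and $v(y)<1$, then $x\le y$ holds
throughout $W$.
\end{quote}
Let $Z'$ be the zone whose extrapolation is $W$. First, $x\le y$ holds throughout
$Z'$. This is clear if $\sigma$ is empty or if its last transition resets $x$.
Otherwise that transition resets neither clock. Then $v$ comes from a valuation
of the previous exact zone in which both clocks are below $1$, and the bounds at
the previous state are no smaller. By induction $x\le y$ holds at the previous
node, and hence in $Z'$.

So the entry of $Z'$ for $x-y$ has a constant at most $0$. As $v\in Z'$, the
lower bounds of $x$ and $y$ in $Z'$ are integers below $1$, so they are $0$. None
of the conditions in the definition of $\Exp$ applies to this entry, and it is
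kept. By~\eqref{eq:incl}, the claim holds for $\Ex$ as well.

Now let $y$ be an oldest clock of $Y$. The claim gives $Y\subseteq\cl_n(y)$. The
reverse inclusion holds because $v\in Z_n$ and $y\in\sm(v)$.
\end{proof}

\subsection{The pattern graph for non-Zenoness}

The graph $P^{NZ}$ has the nodes $(n,Y)$ with $Y\in\Pat(n)$. Its initial node is
$(n_0,\Act(q_0))$, which exists by Lemma~\ref{lem:pat}. An edge
$n\xrightarrow{t}n'$ of $G$, with $t=(q,g,R,q')$, gives the following edges
labelled $t$, provided their targets are nodes:
\begin{itemize}
\item an \emph{instant} edge $(n,Y)\to(n',(Y\cup R)\cap\Act(q'))$, if all clocks
zero-checked by $t$ are in $Y$;
\item a \emph{delayed} edge $(n,Y)\to(n',R\cap\Act(q'))$, if $t$ zero-checks no
clock.
\end{itemize}
An infinite path is \emph{accepting} if it takes infinitely many delayed edges
and resets infinitely often every clock that it bounds infinitely often. This is
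a Streett condition with $|X|+1$ pairs.

\begin{proposition}\label{prop:nzalg}
$P^{NZ}$ recognises the non-Zeno language of $\A$.
\end{proposition}

\begin{proof}
Take a non-Zeno run, and let $n_0,n_1,\dots$ be its path in $G$. By
Lemma~\ref{lem:pat}, $Y_i=\sm(v_i)\cap\Act(q_i)$ is a pattern of $n_i$. If
$\delta_i=0$, the clocks zero-checked by $t_i$ are in $Y_i$, and
$Y_{i+1}=(Y_i\cup R_i)\cap\Act(q_{i+1})$ by~\eqref{eq:act}. This is an instant
edge. If $\delta_i>0$, then $t_i$ zero-checks no clock and
$Y_{i+1}=R_i\cap\Act(q_{i+1})$. This is a delayed edge. The resulting path is
accepting.

Conversely, the label of an accepting path is feasible by Lemma~\ref{lem:graph}.
If edge number $i$ is delayed, then $t_i$ has no zero-check, and
$Y_j\subseteq R_i\cup\dots\cup R_{j-1}$ for all $j>i$. So position $i$ is clear,
and Lemma~\ref{lem:nz} applies.
\end{proof}

\begin{proposition}\label{prop:nztime}
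$\NZP^\abs$ is in NP and can be solved in time $2^k|X|^{O(1)}(|\A|+|G|)$.
\end{proposition}

\begin{proof}
The sets $\Act(q)$ are found by one backward search for each clock.
By~\eqref{eq:count}, $P^{NZ}$ can be built within the stated time. We test its
reachable part for an accepting path in the usual way. In each strongly connected
component, delete the edges that bound a clock which the component does not
reset, and repeat. A clock treated in a component is never treated again inside
it, so there are at most $|X|+1$ rounds. An accepting path exists iff a final
component contains a delayed edge.

For membership in NP, call a nonempty closed walk of $G$ \emph{good} if it resets
every clock that it bounds, and each zero-check on it is preceded on it by a
reset of that clock. By Lemma~\ref{lem:nz}, repeating a good walk gives a
non-Zeno run. A non-Zeno run in turn gives a good walk: take the part between two
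late clear positions at the same node, far enough apart that all of $I$ is reset
between them. In a good walk, keep the first edge and the first reset of each
clock. Replace each remaining segment by a simple path made of its own edges.
The result is good and has length at most $(|X|+1)N$.
\end{proof}

\section{Detecting Zeno runs}\label{sec:zeno}

\subsection{From branching programs to Zenoness}

Let $\tau$ have $L_\tau\ge1$ and $U_\tau\le0$. Then $\tau$ contains a comparison
${\rhd}c$ with ${\rhd}\in\{\ge,>\}$ and $c\ge1$. Given a branching program $B$,
let $\A^Z_B$ have the vertices of $B$ as states, the source as initial state, and
clocks $x_1,\dots,x_k$ of type $\tau$. An edge $p_i$ resets $x_i$. An edge
$\neg p_i$ has the guard $x_i\rhd c$. Unlabelled edges are idle, and an
additional idle transition leads from the sink to the source.

For case (3) of Theorem~\ref{thm:dich} we need a variant $\widehat\A^Z_B$, with
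one more clock $y$ whose type contains ${>}0$. A \emph{pause} is a transition
that resets $y$, followed by a transition with guard $y>0$. We append a pause to
every transition of $\A^Z_B$, using fresh states. We also start in a fresh state,
with a pause that leads to the source.

\begin{proposition}\label{prop:zhard}
Each of $\A^Z_B$ and $\widehat\A^Z_B$ has a Zeno run iff $B$ accepts some set.
The abstract zone graph has one node per reachable state, and is computable in
polynomial time, in the following cases:
\begin{enumerate}
\item for $\A^Z_B$, if $U_\tau=-\infty$, for each $\abs$;
\item for $\widehat\A^Z_B$, if $U_\tau=0$ and $\abs=\alu$.
\end{enumerate}
\end{proposition}

\begin{proof}
All guards are lower bounds, so every path of the automaton from its initial
state is feasible. An infinite path goes from source to sink infinitely often,
and $y$ is never lifted. By Lemma~\ref{lem:z}, a Zeno run exists iff some path
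from source to sink does not both reset and lift any $x_i$. This says that the
path has no two opposite literals, that is, $B$ accepts some set.

(1) The zones to be abstracted are closed under delay, so they have no finite
entry $(i,0)$. As $U_\tau=-\infty$, $\Ex$ removes all other constraints. So every
node has the zone $\Rp^X$, and by~\eqref{eq:incl} this holds for each $\abs$.

(2) The bounds do not depend on the state, so we drop the subscript $q$. Let $D$
be the zone in which all clocks are positive, and let $\sigma$ end with a pause.
Then $E_\sigma\subseteq D$. Conversely, let $v\in D$. Before the last pause, wait
until each $x_i$ exceeds $v(x_i)$. Then reset $y$, wait $v(y)$ time units and
pass the guard $y>0$. This gives $v'\in E_\sigma$ with $v'(y)=v(y)$ and
$v'(x_i)>v(x_i)>0=U_\tau$. So $v\preccurlyeq v'$. Hence $\dn E_\sigma=\dn D$, and
by Lemma~\ref{lem:graph} every reachable vertex of $B$ has the single node given
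by $D$. Each fresh state is initial or has one incoming transition, so it also
has a single node. That node is given by $Z_0$, or by an image of $Z_0$ or $D$
under at most two transitions.
\end{proof}

\subsection{The pattern graph for Zenoness}

The algorithm rests on the fact that the set of small clocks stabilises.

\begin{lemma}\label{lem:stable}
If some Zeno run follows $\sigma$, then there are a Zeno run following $\sigma$,
a set $Y^*$ and an index $m$ such that, for all $i\ge m$, $\sm(v_i)=Y^*$ and
$t_i$ resets only clocks in $Y^*$ and lifts only clocks outside $Y^*$.
\end{lemma}

\begin{proof}
Suppose the small values are $[0,1)$, and take any Zeno run following $\sigma$.
The clocks of $I$ eventually stay below $1$, and the others are eventually
nondecreasing. So $\sm(v_i)=\sm(u_i)=Y^*$ for some $Y^*$ and all large $i$.

Suppose the only small value is $0$. Then $\A$ has no conjunct $y>0$, and
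Lemma~\ref{lem:z} gives a run with $u_i=v_i$ for large $i$. From then on
$\sm(v_i)$ can only grow, so the same conclusion holds.

In both cases, a clock reset by $t_i$ is small in $v_{i+1}$, and a clock lifted
by $t_i$ is not small in $u_i$.
\end{proof}

The graph $P^Z$ has the nodes $(n,Y)$ with $Y\in\Pat(n)$, and the initial node
$(n_0,\emptyset)$. An edge $n\xrightarrow{t}n'$ of $G$, with $t=(q,g,R,q')$,
gives the following edges labelled $t$:
\begin{itemize}
\item an \emph{ordinary} edge $(n,Y)\to(n',(Y\cup R)\cap\Act(q'))$, if $t$ lifts
no clock of $Y$ and the target is a node;
\item a \emph{jump} $(n,\emptyset)\to(n',Y')$ for every $Y'\in\Pat(n')$.
\end{itemize}
An infinite path is accepting if it has finitely many jumps. This is a Streett
condition with one pair.

\begin{proposition}\label{prop:zalg}
$P^Z$ recognises the Zeno language of $\A$. The problem $\ZP^\abs$ can be solved
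in time $2^k|X|^{O(1)}(|\A|+|G|)$.
\end{proposition}

\begin{proof}
Take a run as in Lemma~\ref{lem:stable}, with $m\ge1$, and let $n_0,n_1,\dots$ be
its path in $G$. For $i\ge m$, the set $Y_i=Y^*\cap\Act(q_i)$ is a pattern of
$n_i$ by Lemma~\ref{lem:pat}. From $R_i\subseteq Y^*$ and~\eqref{eq:act} we get
$Y_{i+1}=(Y_i\cup R_i)\cap\Act(q_{i+1})$. So we can jump through the nodes
$(n_i,\emptyset)$ for $i<m$, jump to $(n_m,Y_m)$, and use ordinary edges from
there on.

Conversely, the label of an accepting path is feasible. Suppose that after the
last jump some clock $x$ is reset and later lifted. Between that lift and the
last reset of $x$ before it, $x$ is active at every state. So $x$ stays in the
pattern, and the lift is not allowed. Hence Lemma~\ref{lem:z} applies.

It remains to search $P^Z$ for a reachable cycle of ordinary edges.
By~\eqref{eq:count}, this takes the stated time.
\end{proof}

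\subsection{From Zenoness back to branching programs}

\begin{proposition}\label{prop:back}
From an instance of $\ZP^\abs$ one can compute in polynomial time a branching
program over $p_1,\dots,p_k$ that accepts some set iff $\A$ has a Zeno run.
\end{proposition}

\begin{proof}
Fix a node $n=(q,W)$ and $C\in\C(n)$. Let $x_1,\dots,x_h$, with $h\le k$, be the
clocks loose at $q$. For $S\subseteq\{1,\dots,k\}$ put
\[
\Lambda(S)=\Act(q)\setminus\bigl(C\cup\{x_i:i\in S,\ i\le h\}\bigr).
\]
Say that $S$ \emph{allows} an edge of $G$ if the edge lifts only clocks of
$\Lambda(S)$ and resets no clock of $\Lambda(S)$. For a fixed edge, this is
either false for all $S$ or a conjunction of literals: $p_i$ for each reset
$x_i$, and $\neg p_i$ for each lifted $x_i$.

Unfold $G$ into layers $0,\dots,N$. Delete the edges of the first kind, and
replace each other edge by a path labelled with its literals. Take the copy of
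$n$ in layer $0$ as source, and join the later copies of $n$ to a new sink. This
program accepts $S$ iff $S$ allows all edges of some nonempty closed walk at $n$
of length at most $N$. Put the programs for all pairs $(n,C)$ in parallel, on the
same variables. There are at most $(|X|+1)N$ of them.

If some set is accepted, $G$ has a closed walk on which no clock is both reset
and lifted. Lemmas~\ref{lem:graph} and~\ref{lem:z} then give a Zeno run.

Conversely, take a run as in Lemma~\ref{lem:stable}, and a node $n=(q,W)$ that
its path visits infinitely often. The edges used from position $m$ on contain a
simple cycle through $n$. By Lemma~\ref{lem:pat}, we can choose $C$ and $S$ with
$\Lambda(S)=\Act(q)\setminus Y^*$. The cycle resets only clocks of $Y^*$. A clock
that it lifts is outside $Y^*$, so it is not reset on the cycle and is therefore
active at $q$. Hence $S$ allows the whole cycle.
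\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dich}, \ref{thm:alg} and~\ref{thm:bp}]
Theorem~\ref{thm:alg} follows from~\eqref{eq:count} and
Propositions~\ref{prop:nzalg}, \ref{prop:nztime} and~\ref{prop:zalg}, with
Proposition~\ref{prop:back} giving $\ZP^\abs\in\mathrm{NP}$.
Theorem~\ref{thm:bp} follows from Propositions~\ref{prop:nzhard},
\ref{prop:zhard} and~\ref{prop:back}. Together they give NP-completeness in the
three cases of Theorem~\ref{thm:dich}.

In all other cases no clock is loose. For $\NZP$, the type of an active clock
contains ${=}0$ or ${\le}0$. The first gives $L_\tau\ge0$ by definition, and the
second gives it because case (1) fails. For $\ZP$, an active clock has
$L_\tau\ge1$, so a loose one would put us in case (2) or (3). Thus $k=0$, and
Theorem~\ref{thm:alg} gives polynomial time.
\end{proof}

\section{The exponential blow-up is necessary}\label{sec:lower}

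We now prove Theorem~\ref{thm:lower}. Both automata have one state and a set $X$
of $k$ clocks, with the bounds given by their guards. For each $x\in X$ both have
a loop $r_x$ that resets $x$. In addition, $\A^Z_k$ has loops $l_x$ with guard
$x\ge1$, and $\A^{NZ}_k$ has loops $z_x$ with guard $x\le0$ and an idle loop $e$.
Every sequence of loops is feasible. As in Propositions~\ref{prop:nzhard}
and~\ref{prop:zhard}, the abstract zone graphs have a single node.

Theorem~\ref{thm:alg} gives Streett automata with at most $2^k$ states. For
$\A^{NZ}_k$ all upper bounds are zero-checks, so a path of $P^{NZ}$ with
infinitely many delayed edges is already accepting. Thus $P^{NZ}$ is a B\"uchi
automaton. It remains to prove the three lower bounds.

\begin{proof}[Proof of (1)]
Let $\B$ be a Streett automaton for the Zeno language of $\A^Z_k$. For
$S\subseteq X$, let $w_S$ list the letters $r_x$ for $x\in S$ and $l_x$ for
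$x\notin S$. By Lemma~\ref{lem:z}, $\B$ accepts $w_S^\omega$. Let $M_S$ be the
set of moves that an accepting computation takes infinitely often. It is
reachable, is strongly connected and satisfies all the pairs.

Suppose $M_S$ and $M_{S'}$ share a state, with $S\ne S'$. Their union is strongly
connected and again satisfies all the pairs. A computation that goes through the
whole union forever is accepting. Its word resets and lifts infinitely often any
clock on which $S$ and $S'$ differ, contrary to Lemma~\ref{lem:z}. So the $2^k$
sets $M_S$ use disjoint sets of states.
\end{proof}

For $S\subseteq X$, let $r_S$ list the letters $r_x$ with $x\in S$. Let $z_S$
list the letters $z_x$ with $x\in S$, followed by $e$.

\begin{proof}[Proof of (2)]
Let $\B$ be a generalised B\"uchi automaton with $b$ states for the non-Zeno
language of $\A^{NZ}_k$. It accepts $(r_Sz_S^{\,b})^\omega$. Let $M_S$ be the set
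of moves that an accepting computation takes infinitely often. Consider a block
$z_S^{\,b}$ that is read with moves of $M_S$ only. Two of the $b+1$ states at the
boundaries of its factors $z_S$ coincide. So $M_S$ has a state $s_S$ with a closed
path that reads a positive power of $z_S$.

Suppose $s_S=s_{S'}$ and $x\in S'\setminus S$. Consider a computation that
reaches $s_S$ and then alternates between going through all of $M_S$ and taking
the closed path for $S'$. It is accepting, because additional moves cannot violate
a generalised B\"uchi condition. Its word has $z_x$ infinitely often and $r_x$
finitely often, contrary to Lemma~\ref{lem:nz}. So the $2^k$ states $s_S$ are
distinct.
\end{proof}

Additional moves can violate a Streett condition, so (3) needs another argument.
We use the following theorem~\cite{Kla94,Zie98}: in a game on a finite graph, a
player who wins with a Rabin objective has a winning strategy that depends only
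on the current vertex. A Rabin objective is the negation of a Streett condition.

\begin{proof}[Proof of (3)]
Let $\mathcal S$ be the family of subsets of $X$ of size $\lfloor k/2\rfloor$.
Consider a word $r_{S_1}z_{S_1'}r_{S_2}z_{S_2'}\cdots$ with
$S_j,S_j'\in\mathcal S$ and $S_j'\ne S_j$ for all $j$. It has no clear position.
Indeed, given a position, take the first block $z_{S'_j}$ that begins at or after
it. From that position to the end of the block, only clocks of $S_j$ are reset.
But the block zero-checks a clock of $S'_j\setminus S_j$.

Let $\B$ be a Streett automaton for the non-Zeno language. Two players, Adam and
Eve, build a computation of $\B$. Adam picks an initial state. Then they play
rounds, each starting from the state where the previous one ended.
\begin{enumerate}
\item[(a)] Adam picks $S\in\mathcal S$ and a path that reads $r_S$. Let $p$ be
its last state.
\item[(b)] Eve names a forbidden set $F\in\mathcal S$.
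\item[(c)] Adam picks $S'\in\mathcal S\setminus\{F\}$ and a path from $p$ that
reads $z_{S'}$.
\end{enumerate}
Eve wins if Adam cannot move, or if the infinite computation is not accepting.
Only the last state of a path and its set of moves matter. So this is a game on a
finite graph, in which Adam's choices are recorded in intermediate vertices and
Eve's vertices are the states $p$. Her objective is a Rabin objective.

Eve wins by naming $F=S$ in each round, since the word read then has no clear
position and $\B$ rejects it. So she also wins by naming $F=f(p)$, for some map
$f$ from states to $\mathcal S$. If $\B$ has fewer than $|\mathcal S|$ states,
some $S\in\mathcal S$ is not a value of $f$. Adam can then play an accepting
computation on $(r_Sz_S)^\omega$, which is in the non-Zeno language, and win.
This is a contradiction.
\end{proof}

\section{Discussion of the weakened bounds}\label{sec:disc}

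To make the Zenoness problem polynomial, \cite[Section~4.3]{HS13} replaces
$U(x)=-\infty$ by $1$ for each lifted clock and leaves the other bounds unchanged.
The proof relies on the resulting extrapolation preserving $x\ge1$. This fails
when $L(x)=1$ and $U(x)=0$, because $\Ex$ then turns $x\ge1$ into $x>0$.

Theorem~\ref{thm:dich} shows that the polynomial bound claimed there is true all
the same. It even suffices to replace $-\infty$ by $0$. The reason, seen in
Lemma~\ref{lem:pat}, is that the extrapolations keep the order of the clocks
below $1$. For $\alu$ the same weakening does not suffice. The type
$\{{\ge}1,{>}0,{\le}0\}$ is unchanged by it and gives an NP-complete problem.
Raising the upper bound of every lifted clock to at least $1$ restores polynomial
time.

Weakening the bounds can also cost more than our construction. On the two
automata of Section~\ref{sec:lower}, the weakened extrapolations record the order
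in which the clocks were reset. Their zone graphs have at least $k!$ nodes,
whereas the pattern graphs have $2^k$.

\section{Conclusion}\label{sec:concl}

For the three LU-abstractions, loose clocks account for all the hardness of
detecting Zeno and non-Zeno runs from the zone graph. Without them both problems
are polynomial, and every class of guards that permits them is NP-complete. For
Zeno runs their cost is characterised exactly: in time, by satisfiability of
branching programs, and in the size of a Streett automaton, by the factor $2^k$.

For non-Zeno runs two gaps remain. We have not found a reduction back to $\BP$
that preserves $k$, so this problem may have the larger exponential base. Also,
the bound $2^k$ is exact for generalised B\"uchi automata, but for Streett
automata our upper and lower bounds differ by a factor of order $\sqrt k$.

\end{document}
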